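\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bd}{Bd}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vect}{\mathbf{vect}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\tj}{\mathtt{j}}

\begin{document}
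\title{Simple transitive 2-representations of bimodules over radical square zero Nakayama algebras with arbitrary apex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple transitive 2-representations of the 2-category of bimodules over a radical square zero Nakayama algebra with $n$ simple modules, with no restriction on the apex. The answer does not depend on $n$. Each idempotent cell of non-split string bimodules is the apex of exactly two of them, which corrects the count $2^n$ of Jonsson and Stroi\'nski. Those whose apex is the infinite cell of band bimodules form two families. One is parametrized by cohomological data, and the other by self-dual bimodules over crossed products. The second family is wild, and for the dual numbers its underlying algebras are precisely the self-injective algebras.
\end{abstract}

\maketitle

\section{Introduction}

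The purpose of this paper is to remove the assumption of finitary apex from the classification in \cite[Theorem~8]{JS}, and to correct that classification. It concerns the bicategory $\sD_n$ of finite-dimensional bimodules over the self-injective radical square zero Nakayama algebra $\Lambda_n$ with $n$ simple modules, over an algebraically closed field of characteristic zero.

Simple transitive $2$-representations were introduced in \cite{MM} as the counterpart of simple modules. Their basic invariant is a two-sided cell, the apex. The cells of $\sD_n$ were found in \cite{Jo2}. The possible apexes are a finite cell $\cJ_{\mathrm{split}}$, finite cells $\cJ_k$ of string bimodules for $k\geq1$, and an infinite cell $\cJ_{\mathrm{band}}$ of band bimodules. For $n=1$, Jonsson \cite{Jo3} settled the apex $\cJ_{\mathrm{split}}$ and showed that the apex $\cJ_k$ forces rank $1$ or $2$, the latter only for the cell $2$-representation. Jonsson and Stroi\'nski \cite{JS} treated rank $1$ by localization, and stated that for general $n$ there are $\binom nj$ simple transitive $2$-representations with apex $\cJ_k$ and rank $n+j$. They left the apex $\cJ_{\mathrm{band}}$ open, see \cite[Remark~9]{JS}, and we know of no later work on it. The recent theory of \cite{MMV} allows infinite cells, but assumes that there are countably many indecomposable $1$-morphisms.

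Our main result, Theorem~\ref{main}, covers all apexes. We first show that $\sD_n$ and $\sD_1$ have the same simple transitive $2$-representations, up to multiplying ranks by $n$. It follows that only the ranks $n$ and $2n$ occur for the apex $\cJ_k$, so the count in \cite{JS} fails for every $n\geq2$. Remark~\ref{error} explains the discrepancy.

For the apex $\cJ_{\mathrm{band}}$ we prove a dichotomy. Either the $2$-representation belongs to an explicit family of rank $n$, or it comes from an action of graded representations of $\mathrm{SL}_2$. We parametrize the second kind by linear algebra data. We also show that the isomorphism problem for these data is wild, so that no list of normal forms can be expected.

One ingredient is of independent interest. Theorem~\ref{selfinj} states that a simple transitive $2$-representation of a rigid monoidal category has a self-injective underlying algebra, with no finiteness assumption on the monoidal category. This was known in finite settings \cite{KMMZ,CSZ}, and there are analogues for algebras with a coaction or an action of a Hopf algebra \cite{Sk,SvO}. The idea of using Perron--Frobenius growth comes from \cite{MM,KMMZ}. We also use the known passage from unipotent operators to $\mathrm{SL}_2$ by semisimplification \cite{AK}, and the description of semisimple $\mathrm{SL}_2$-module categories by Etingof and Ostrik \cite{EO}.

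Section~\ref{s2} fixes the terminology, and Section~\ref{s3} contains three general results on birepresentations. In Section~\ref{s4} we describe $\sD_n$, state the main theorem and reduce it to $n=1$. The finite apexes are treated in Section~\ref{s5}, and the band apex in Section~\ref{s6}.

\section{Preliminaries on bicategories and birepresentations}\label{s2}

\subsection{Setup}
The field $\Bbbk$ is algebraically closed of characteristic zero. All categories and functors are $\Bbbk$-linear, and all categories are additive and idempotent split. As in \cite{JS}, we work with birepresentations, that is, with $\Bbbk$-linear pseudofunctors to such categories. A bicategory $\mathscr C$ with one object is identified with a monoidal category, and a birepresentation $\bM$ with a module category $\cM$. We suppress associators and write compositions and actions by juxtaposition.

We call $\bM$ \emph{finitary} if $\cM\simeq B\text{-proj}$ for a finite-dimensional basic algebra $B$, its \emph{underlying algebra}. Its \emph{rank} is the number of isomorphism classes of indecomposable objects of $\cM$. A non-zero finitary $\bM$ is \emph{transitive} if, for all indecomposable $P,P'\in\cM$, the object $P'$ is a summand of some $XP$ with $X\in\mathscr C$. It is \emph{simple transitive} if $\cM$ has no $\mathscr C$-stable ideals except $0$ and $\cM$. This implies transitivity. If $\bM$ is transitive, every proper stable ideal lies in the radical of $\cM$. Hence $\bM$ has a unique simple transitive quotient, and this quotient has the same rank.

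\subsection{Cells}
For indecomposable $X,X'\in\mathscr C$ we write $X'\geq_JX$ if $X'$ is a summand of some $YXZ$. The equivalence classes of this preorder are the \emph{two-sided cells}. Left cells are defined using $YX$ only. The \emph{apex} of a simple transitive birepresentation is the greatest two-sided cell that it does not annihilate. The apex is idempotent, meaning that some product of two of its elements has a summand in it; see \cite[Section~2.2]{JS}. The \emph{cell birepresentation} of a finite left cell is the simple transitive quotient of the natural action on its additive closure, taken modulo greater cells.

\subsection{Abelianization}
An action on $B$-proj extends to an action on $B$-mod by right exact functors, and adjunctions are preserved. Suppose that $\mathscr C$ is \emph{rigid}, so that all its objects have left and right adjoints. Then these functors are exact and preserve both projectives and injectives. We write $\overline B=B/\rad B$, and $(-)^*$ for the $\Bbbk$-dual.

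\section{General results on simple transitive birepresentations}\label{s3}

\subsection{Separable adjunctions}
The extension argument in the next proof is an instance of the universal property of $2$-categorical idempotent completion \cite[Appendix~A.6]{DR}.

\begin{proposition}\label{morita}
Let $\mathscr E$ be a bicategory with two objects $\ti,\tj$. Let $F\colon\ti\to\tj$ and $F'\colon\tj\to\ti$ be adjoint on both sides, and assume that both counits $FF'\to\one_\tj$ and $F'F\to\one_\ti$ are split epimorphisms. Then every birepresentation of $\mathscr E(\ti,\ti)$ or of $\mathscr E(\tj,\tj)$ extends to $\mathscr E$, uniquely up to equivalence. The resulting bijection between birepresentations of $\mathscr E(\ti,\ti)$ and of $\mathscr E(\tj,\tj)$ preserves being finitary and being simple transitive. An object $X\in\mathscr E(\tj,\tj)$ acts as zero if and only if $F'XF$ does.
\end{proposition}

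\begin{proof}
By symmetry, it suffices to start from a birepresentation $\cM$ of $\mathscr E(\ti,\ti)$. Let $\sigma$ be a section of the counit $\epsilon\colon FF'\to\one_\tj$. The multiplication of the algebra $T=F'F$ has the bimodule section $F'\sigma F$. So tensor products over $T$ are images of idempotents. They therefore exist and are preserved by all linear functors. The fork $FF'FF'\rightrightarrows FF'\to\one_\tj$ is split by $\sigma$ and $FF'\sigma$, so $\epsilon$ induces an isomorphism $F\otimes_TF'\cong\one_\tj$.

Assign $\cM$ to $\ti$, and the category ${}_T\cM$ of $T$-modules in $\cM$ to $\tj$. Let a $1$-morphism $X$ of type $\ti\to\ti$, $\ti\to\tj$, $\tj\to\ti$ or $\tj\to\tj$ act by
\[
X,\qquad F'X,\qquad XF\otimes_T-,\qquad F'XF\otimes_T-,
\]
respectively. The composition isomorphisms are induced by $\epsilon$, and they are coherent by the interchange law. This is an extension. For any extension $\mathbf N$, the functor $F'\colon\mathbf N(\tj)\to{}_T\cM$ has quasi-inverse $F\otimes_T-$. The isomorphisms $XF\otimes_TF'Y\cong XY$ make it compatible with the actions, which proves uniqueness.

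Every $Y\in\mathbf N(\tj)$ is naturally a summand of $FF'Y$, and $\Hom(FP,FP')\cong\Hom(P,TP')$. So $\mathbf N(\tj)$ is finitary if $\cM$ is. Moreover, $F'$ is faithful, and by symmetry so is $F$. Suppose that $\cM$ is simple transitive, and let $f\neq0$ be a morphism in $\mathbf N(\tj)$. The morphisms $XF'f$ generate all of $\cM$ as an ideal. Hence the ideal generated by the morphisms $FXF'f$ contains every $\id_{FP}$, and so it is all of $\mathbf N(\tj)$. The last claim holds because $X$ is a summand of $F(F'XF)F'$.
\end{proof}

\subsection{Idempotent $1$-morphisms}

\begin{lemma}\label{corner}
Let $\bM$ be a simple transitive birepresentation of a monoidal category $\mathscr C$, and let $C\in\mathscr C$ act non-trivially. Assume that $CXC$ is a direct sum of copies of $C$ for every $X\in\mathscr C$. Assume also that $\epsilon C$ is invertible for some morphism $\epsilon\colon C\to\one$ or $\epsilon\colon\one\to C$. Then:
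\begin{enumerate}[(a)]
\item the category $\cM_0=\add\{CY\mid Y\in\cM\}$ is equivalent to $\vect$;
\item if $f$ is a morphism of $\cM$ with $CXf=0$ for all $X$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cM_0$ the functor $C$ is isomorphic to the identity, via $\epsilon$. Let $\cI_0$ be a proper ideal of $\cM_0$, and put
\[
\cI=\{f\mid CXf\in\cI_0\text{ for all }X\in\mathscr C\}.
\]
This is a stable ideal of $\cM$. Taking $X=\one$ shows that it is proper, so $\cI=0$. For $\cI_0=0$ this is (b). If $f\in\cI_0$, then $CXf\cong CXCf$ is isomorphic to a direct sum of copies of $f$. Thus $\cI_0\subseteq\cI=0$. So the finitary category $\cM_0$ has no non-zero proper ideals, which gives (a).
\end{proof}

\subsection{Self-injectivity}

\begin{theorem}\label{selfinj}
Let $\mathscr C$ be any rigid monoidal category, and let $\bM$ be a transitive finitary birepresentation with underlying algebra $B$. Then $\bM$ is simple transitive if and only if $B$ is self-injective and $F\overline B$ has a non-zero projective summand for some $F\in\mathscr C$.
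\end{theorem}

\begin{proof}
Write $F^r$ for the right adjoint of $F$. Let $L,L'$ be simple modules with projective covers $P,P'$. If $P'$ is a summand of $HP$, then $\Hom(P,H^rL')\neq0$. So transitivity gives:
\begin{equation}\label{factors}
\text{$L$ is a composition factor of $H'L'$ for some $H'\in\mathscr C$.}
\end{equation}

Assume that $\bM$ is simple transitive. For $F\in\mathscr C$, let $\cI_F$ be the ideal of those $f$ in $\cM$ for which $Ff$ is radical. We have $\cI_{F\oplus F'}=\cI_F\cap\cI_{F'}$. The intersection of all $\cI_F$ is stable and proper, hence zero. Since $\dim B<\infty$, there is an $F$ with $\cI_F=0$.

By \eqref{factors}, after adding summands to $F$ we may assume that all multiplicities $[FL':L]$ are positive. The Perron--Frobenius theorem then gives a number $\rho>0$ and a real function $d$ on $B$-mod, additive on exact sequences and positive on simple modules, such that $d(FY)=\rho\,d(Y)$. The ratio of $d$ and $\dim$ is bounded above and below by positive constants.

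Put $K=F^r\overline B$. The morphism $Ff$ is radical exactly when $\Hom(Ff,\overline B)\cong\Hom(f,K)$ is the zero map. So $K$ is a faithful module, and there is an epimorphism $K^{\oplus a}\to B^*$ for some $a$. Given $f$ in $\cM$, write $Ff\cong\id_{P'}\oplus f'$ with $f'$ radical. Then
\[
\dim P'\geq\rk\Hom(Ff,\overline B)=\rk\Hom(f,K)\geq\tfrac1a\rk\Hom(f,B^*)=\tfrac1a\dim\im f .
\]
Hence there is a constant $0<\delta<\rho$, independent of $f$, with $d(P')\geq\delta\,d(\im f)$. Since $F$ is exact, we get
\[
d(\im f')=\rho\,d(\im f)-d(P')\leq(\rho-\delta)\,d(\im f).
\]

Let $Y\neq0$ be a module with projective presentation $f_0$, and put $f_{m+1}=f_m'$. Then $F^mY\cong Q_m/Z_m$, where $Q_m$ is the target of $f_m$ and $Z_m=\im f_m$. We have $d(Q_m)\geq\rho^md(Y)$ and $d(Z_m)\leq(\rho-\delta)^md(Z_0)$. Therefore $\dim Z_m/\dim Q_m\to0$.

Write $Q_m=\bigoplus_iP_i\otimes E_i$, where the $P_i$ are the indecomposable projectives and the $E_i$ are vector spaces. Let $E_i'$ be the image of the contraction $P_i^*\otimes Z_m\to E_i$. Then $Z_m$ lies in the summand $\bigoplus_iP_i\otimes E_i'$, whose dimension is at most $(\dim B)^2\dim Z_m$. For large $m$ this summand is proper, and so $F^mY$ has a non-zero projective summand.

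Taking $Y=\overline B$ gives the second condition. Taking $Y$ injective gives a non-zero projective-injective module. By transitivity, all projectives are then injective.

Conversely, assume the two conditions, and choose a simple module $L$ such that $FL$ has an indecomposable projective summand $P$. Let $f\neq0$ be a morphism in $\cM$. By \eqref{factors} and exactness, $P$ is a subquotient of $\im(FHf)$ for some $H$. Being projective and injective, $P$ is a summand of this image, and $\id_P$ factors through $FHf$. By transitivity, the stable ideal generated by $f$ is all of $\cM$.
\end{proof}

\section{The bicategory of $\Lambda_n$-$\Lambda_n$-bimodules and the main result}\label{s4}

\subsection{The algebra $\Lambda_n$ and its bimodules}\label{facts}
The algebra $\Lambda_n$ is the path algebra of the cyclic quiver with arrows $\alpha_i\colon i\to i+1$, for $i\in\mathbb Z/n$, modulo all paths of length two. Its vertex idempotents are $\varepsilon_i$. We write $D=\Lambda_1=\Bbbk[x]/(x^2)$. The monoidal category of finite-dimensional $\Lambda_n$-$\Lambda_n$-bimodules is $\sD_n$.

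We recall the following from \cite{Jo2}, in the notation of \cite[Section~4.2]{JS}. An indecomposable bimodule is projective, a band bimodule, or one of the string bimodules $W^{(k)}_{i|j},S^{(k)}_{i|j},N^{(k)}_{i|j},M^{(k)}_{i|j}$ with $k\geq0$. The two-sided cells form a chain
\[
\cJ_{\mathrm{split}}>_J\cJ_{M_0}>_J\cJ_1>_J\cJ_2>_J\cdots>_J\cJ_{\mathrm{band}}.
\]
Here $\cJ_k$ consists of the strings with upper index $k$, and $\cJ_{M_0}$ of the $M^{(0)}_{i|j}$. The cell $\cJ_{\mathrm{band}}$ consists of the bands, and $\cJ_{\mathrm{split}}$ of the remaining indecomposables. The cell $\cJ_{M_0}$ is not idempotent, so it is never an apex.

For $n=1$ we omit the lower indices. A non-projective indecomposable bimodule $X$ satisfies $xXx=0$. Left and right multiplication by $x$ then define a Kronecker module $X/\rad X\rightrightarrows\rad X$, functorially in $X$. It is preinjective for $W^{(k)}$ and preprojective for $M^{(k)}$. It is regular with parameter $0$ or $\infty$ for $S^{(k)}$ and $N^{(k)}$, and regular with parameter in $\Bbbk^\times$ for the bands. We use these standard facts on Kronecker modules \cite[Section~VIII.7]{ARS}:
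\begin{itemize}
\item indecomposable preprojectives have endomorphism algebra $\Bbbk$;
\item there are no non-zero maps from regular to preprojective modules, from preinjective to regular modules, or between regular modules with different parameters.
\end{itemize}

\subsection{Band data}
Let $G$ denote $\Bbbk^\times$, viewed as an abstract group. It is divisible, so every action of $G$ on a finite set is trivial.

\begin{definition}\label{datum}
A \emph{band datum} $(R,\Omega,c,e)$ consists of:
\begin{itemize}
\item a $G$-graded algebra $R$, each of whose components contains an invertible element, such that $B=R_1$ is non-zero, finite-dimensional and basic;
\item a graded $R$-$R$-bimodule $\Omega$ with finite-dimensional components;
\item degree-preserving bimodule maps $c\colon R\to\Omega\otimes_R\Omega$ and $e\colon\Omega\otimes_R\Omega\to R$ with
\begin{equation}\label{TL}
(e\otimes\id)(\id\otimes c)=\id=(\id\otimes e)(c\otimes\id),\qquad ec=-2\,\id .
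\end{equation}
\end{itemize}
An isomorphism of band data is an isomorphism of graded algebras together with a compatible isomorphism of graded bimodules that preserves $c$ and $e$. A band datum is \emph{admissible} if the following hold, with tensor powers taken over $B$:
\begin{enumerate}[({A}1)]
\item $B$ is self-injective;
\item for all indecomposable projective $B$-modules $P,P'$, the module $P'$ is a summand of $\Omega_1^{\otimes m}\otimes_BP$ for some $m\geq0$;
\item $\Omega_1^{\otimes m}\otimes_B\overline B$ has a non-zero projective summand for some $m\geq0$.
\end{enumerate}
\end{definition}

\subsection{The main result}

\begin{theorem}\label{main}
Let $n\geq1$. Up to equivalence, the simple transitive birepresentations of $\sD_n$ are described as follows.
\begin{enumerate}[(i)]
\item Exactly one has apex $\cJ_{\mathrm{split}}$. It is the natural action on $\Lambda_n\text{-}\mathrm{mod}$.
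\item For each $k\geq1$, exactly two have apex $\cJ_k$: the cell birepresentation, which has rank $2n$, and one of rank $n$.
\item Those with apex $\cJ_{\mathrm{band}}$ form two disjoint families.
\begin{enumerate}[(a)]
\item The first is in bijection with $H^2(G,\Bbbk^\times)\times\Hom(G,(\Bbbk,+))$. Its members are semisimple of rank $n$.
\item The second is in bijection with the isomorphism classes of admissible band data. If $R_1$ has $r$ simple modules, the corresponding member has rank $nr$.
\end{enumerate}
\item If the apex is $\cJ_{\mathrm{band}}$, then the underlying algebra is self-injective. Conversely, for every non-zero basic self-injective algebra $B$, infinitely many of those with apex $\cJ_{\mathrm{band}}$ have underlying algebra $B^{\times n}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{error}
Part (i), and part (ii) for $n=1$, are due to \cite{Jo3,JS}; we give short independent proofs. For $n\geq2$, part (ii) contradicts \cite[Theorem~8(iii)]{JS}. In that paper, a birepresentation with apex $\cJ_k$ is labelled by the set $I$ of those $i$ for which $M^{(k)}_{i|j}$ and $N^{(k)}_{i|j}$ act by isomorphic functors, and every subset of $\mathbb Z/n$ is claimed to occur. However, twisting the regular bimodule by the rotation of the quiver gives an invertible $1$-morphism, and it sends $U^{(k)}_{i|j}$ to $U^{(k)}_{i+1|j}$ for $U=M,N$. So $I$ is invariant under rotation, and is either empty or everything. For the other subsets, the morphisms inverted in \cite[Theorem~18]{JS} do not form a $\sD_n$-stable collection.
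\end{remark}

The next subsection reduces the theorem to $n=1$. For $n=1$, parts (i) and (ii) are proved in Section~\ref{s5}, and parts (iii) and (iv) in Section~\ref{s6}.

\subsection{Reduction to the dual numbers}
Let $\mathcal Z$ be the category of finite-dimensional $\Bbbk[t^{\pm1}]$-modules. It is rigid symmetric monoidal, with $t$ acting as $t\otimes t$ on tensor products. For $E\in\mathcal Z$, let $\Bd(E)=E\otimes_\Bbbk D$, with the regular right action and the left action $x(y\otimes d)=ty\otimes xd$. The maps
\[
(y\otimes1)\otimes(y'\otimes d)\mapsto y\otimes y'\otimes d
\]
make $\Bd\colon\mathcal Z\to\sD_1$ a monoidal functor. The band bimodules are the $\Bd(E)$ with $E$ indecomposable. For $\lambda\in G$, let $\Bbbk_\lambda$ be the one-dimensional module on which $t=\lambda$, and put $D_\lambda=\Bd(\Bbbk_\lambda)$. Since $D_\lambda D_\mu\cong D_{\lambda\mu}$, the group $G$ acts on the indecomposables of any finitary birepresentation of $\sD_1$. This action is trivial, so
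\begin{equation}\label{fix}
D_\lambda P\cong P\qquad\text{for all }\lambda\in G\text{ and }P\in\cM.
\end{equation}

\begin{proposition}\label{reduce}
There is a bijection $\bM\mapsto\bM^{[n]}$ between the equivalence classes of simple transitive birepresentations of $\sD_1$ and of $\sD_n$. It preserves the apex and multiplies the rank by $n$. The underlying algebra of $\bM^{[n]}$ is semisimple if and only if that of $\bM$ is, and it is self-injective if that of $\bM$ is.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda_n$, and embed $D$ in $\Lambda$ by $x=\sum_i\alpha_i$. For $\zeta$ in the group $\mu_n$ of $n$-th roots of unity, put $g_\zeta=\sum_i\zeta^{-i}\varepsilon_i$. Then
\[
g_\zeta g_{\zeta'}=g_{\zeta\zeta'},\qquad xg_\zeta=\zeta g_\zeta x,\qquad \Lambda=\bigoplus_\zeta g_\zeta D,\qquad g_\zeta D\cong D_\zeta .
\]
Let $\mathscr E$ be the bicategory of finite-dimensional bimodules with objects $D$ and $\Lambda$. Put $F={}_\Lambda\Lambda_D$ and $F'={}_D\Lambda_\Lambda$. The element $z=\sum_\zeta g_\zeta\otimes g_\zeta^{-1}$ of $\Lambda\otimes_D\Lambda$ commutes with $\Lambda$. The counit of $F\dashv F'$ is the multiplication, and it is split by $1\mapsto z/n$. The map $1\mapsto z$ and the projection $\Lambda\to g_1D=D$ are the unit and counit of an adjunction $F'\dashv F$. This counit is split by the inclusion. So Proposition~\ref{morita} gives the bijection.

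The functor $X\mapsto F'XF$ is restriction to $D$ on both sides. It sends projectives to projectives, and $U^{(k)}_{i|j}$ to $U^{(k)}$ for $U=W,S,N,M$. Hence $\bM$ and $\bM^{[n]}$ annihilate the same cells, and so they have the same apex.

Let $P$ be a basic additive generator of $\cM$, with $r$ indecomposable summands. Then $FP$ is an additive generator for $\bM^{[n]}$, and
\begin{equation}\label{crossed}
A=\End(FP)\cong\bigoplus_{\zeta\in\mu_n}\Hom(P,D_\zeta P)
\end{equation}
is a $\mu_n$-graded algebra with $A_1=\End(P)$. By \eqref{fix}, each component contains a unit commuting with the projections onto the $r$ summands of $P$. So $\rad A_1$ generates a nilpotent ideal of $A$. The quotient is a product of $r$ twisted group algebras of the cyclic group $\mu_n$, and hence is $\Bbbk^{\times rn}$. This gives the claims on rank and semisimplicity. Finally, a crossed product of a self-injective algebra with a finite group is a Frobenius extension of it, and so is self-injective.
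\end{proof}

The bicategory $\mathscr E$ acts on the pair $(D\text{-mod},\Lambda_n\text{-mod})$, so these two categories correspond under the bijection. The cell birepresentations of $\sD_n$ for $\cJ_k$ have rank $2n$. It therefore suffices to prove Theorem~\ref{main} for $n=1$, and to identify the algebra \eqref{crossed} for the examples in part (iv).

\section{The finite two-sided cells}\label{s5}

\subsection{Proof of Theorem~\ref{main}(i)}
We regard left and right $D$-modules as bimodules, letting $x$ act as zero on the other side. Let $C=\Bbbk$ be the simple bimodule.

Let $g\neq0$ be a morphism in $D$-mod. Tensoring it with $\Bbbk\otimes_\Bbbk D$ gives a non-zero map of semisimple modules. So $g$ generates $\id_\Bbbk$, and hence every identity. Thus $D$-mod is simple transitive, with apex $\cJ_{\mathrm{split}}$.

Now let $\bM$ be any simple transitive birepresentation with this apex. Lemma~\ref{corner} applies to the projection $D\to C$. Let $P$ be the indecomposable object of $\cM_0$. The functor $\Sigma\colon D\text{-mod}\to\cM$, $U\mapsto UP$, is a morphism of birepresentations. Since $XP\cong\Sigma(XC)$, every object of $\cM$ is a summand of an object in its image.

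For a right module $U'$ we have $U'\Sigma(U)\cong(U'\otimes_DU)\otimes_\Bbbk P$, naturally in both modules. In particular, $\Sigma$ is faithful. A morphism $f\colon\Sigma U_1\to\Sigma U_2$ induces maps $U'\otimes_DU_1\to U'\otimes_DU_2$ that are natural in $U'$. These come from a homomorphism $g\colon U_1\to U_2$. Then $CX(f-\Sigma g)=0$ for all $X$, so $f=\Sigma g$ by Lemma~\ref{corner}(b). Hence $\Sigma$ is an equivalence. \qed

\subsection{The cell $\cJ_k$}
Fix $k\geq1$ and omit the upper index. Let $\mathscr Q$ be the quotient of $\sD_1$ by the morphisms that factor through sums of indecomposables from cells strictly above $\cJ_k$. Every birepresentation with apex $\cJ_k$ factors through $\mathscr Q$. We use two facts from \cite[Section~3.4]{Jo3}; see also \cite[Sections~5.2 and~5.3]{JS}. First, $S$ is left adjoint to $N$. Second, for $U,U'\in\cJ_k$, the product $UU'$ in $\mathscr Q$ is the entry in the row of $U$ and the column of $U'$ of the array
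\[
\begin{array}{|c|c|}\hline W&N\\\hline S&M\\\hline\end{array}\;.
\]
Put $C=SN\cong M$, and let $\epsilon\colon C\to\one$ be the counit. The corresponding coalgebra structure was studied in \cite{Jo3}.

\begin{lemma}\label{strings}
The following hold in $\mathscr Q$.
\begin{enumerate}[(a)]
\item For all $X$, we have $XC\in\add(C\oplus N)$, $CX\in\add(C\oplus S)$ and $CXC\in\add C$.
\item $\End(C)=\Bbbk$.
\item The morphisms $C\epsilon$, $\epsilon C$ and $S\epsilon N$ are invertible. Hence $Y\epsilon Z$ is invertible for all $Y\in\add(C\oplus S)$ and $Z\in\add(C\oplus N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The objects $XC$ and $CX$ lie in $\add\cJ_k$. Since $XC\cong(XC)C$ and $CX\cong C(CX)$, the array gives (a).

The Kronecker module of $M$ is preprojective. So every endomorphism of $M$ differs from a scalar by a map with semisimple image. Such a map is zero in $\mathscr Q$, which proves (b).

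By the triangle identities, $N\epsilon\colon NSN\to N$ and $\epsilon S\colon SNS\to S$ are split epimorphisms. Their sources are indecomposable by the array, so they are isomorphisms. Hence $C\epsilon=SN\epsilon$ and $\epsilon C=\epsilon SN$ are isomorphisms as well.

Put $\alpha=\epsilon N\colon CN\to N$. Since $N\alpha$ is invertible, $\alpha\neq0$. Choose an isomorphism $\phi\colon N\to NN$. Under the adjunction, the non-zero morphism $\phi\alpha$ corresponds to $\epsilon N\circ S\phi\circ S\alpha$. So $S\alpha\neq0$. Its source and target are both isomorphic to $C$, so it is invertible by (b).
\end{proof}

Define an action of $\mathscr Q$ on $\add C\simeq\vect$ by $X\cdot Y=CXY$. Its associativity and unit constraints are
\[
CX\epsilon X'Y\colon X\cdot(X'\cdot Y)\to(XX')\cdot Y,\qquad \epsilon Y\colon\one\cdot Y\to Y.
\]
They are invertible by Lemma~\ref{strings}. Both paths of the pentagon apply $\epsilon$ to the two inner copies of $C$, and both paths of the triangle equal $CX\epsilon Y$. We obtain a birepresentation $\mathbf L_k$ of rank one. It is simple transitive with apex $\cJ_k$.

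Let $\mathbf C_k$ be the cell birepresentation of the left cell $\{M,N\}$, that is, the simple transitive quotient of $\add(C\oplus N)\subseteq\mathscr Q$. It has rank two and apex $\cJ_k$.

\subsection{Proof of Theorem~\ref{main}(ii)}
Let $\bM$ be simple transitive with apex $\cJ_k$. Lemma~\ref{corner} applies to $C$. Let $P$ be the indecomposable object of $\cM_0$, and put $Q=NP$. We have $CQ\cong SP\cong CP\cong P$. By transitivity and Lemma~\ref{strings}(a), $\cM=\add(P\oplus Q)$. The adjunction gives
\[
\End(Q)\cong\Hom(CP,P)\cong\Bbbk,\qquad\Hom(P,Q)\cong\Hom(SP,P)\cong\Bbbk .
\]
Put $a=\epsilon_Q\colon CQ\to Q$. By Lemma~\ref{strings}(c), both $Ca$ and $Sa$ are invertible. In particular, $a\neq0$.

Suppose that $a$ is invertible. Then $\cM=\cM_0$, and $\epsilon$ acts invertibly. The functor $\add C\to\cM$, $Y\mapsto YP$, is an equivalence. The isomorphisms $\epsilon_{XYP}\colon(X\cdot Y)P\to X(YP)$ are coherent by the interchange law. Hence $\bM\simeq\mathbf L_k$.

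Suppose that $a$ is not invertible, and let $b\colon Q\to CQ$. Then $ba$ is a scalar. It is zero, since $Q$ is indecomposable. So $Cb=0$ and $Sb=0$, and hence $CXb=0$ for all $X$. By Lemma~\ref{corner}(b), $b=0$. Thus the morphisms between $CQ\cong P$ and $Q$ are spanned by the identities and $a$. The morphism of birepresentations $\add(C\oplus N)\to\cM$, $Y\mapsto YP$, sends $\epsilon N$ to $a$, so it is full and essentially surjective. Hence $\bM$ is a simple transitive quotient of $\add(C\oplus N)$, and $\bM\simeq\mathbf C_k$. \qed

\section{Simple transitive birepresentations with apex $\cJ_{\mathrm{band}}$}\label{s6}

\subsection{The band quotient}

\begin{lemma}\label{quotient}
Let $\cI$ be the ideal of morphisms in $\sD_1$ that factor through sums of indecomposables outside $\cJ_{\mathrm{band}}$. Then $\Bd$ induces a monoidal equivalence $\mathcal Z\simeq\sD_1/\cI$.
\end{lemma}

\begin{proof}
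By the cell order, $\cI$ is a tensor ideal. The functor is essentially surjective. A bimodule map $\Bd(E)\to\Bd(E')$ has the form $f_0\otimes1+f_1\otimes x$, where $f_0$ commutes with $t$ and is the induced map on tops. The second term has semisimple image, so it lies in $\cI$. This proves fullness.

For faithfulness, consider a composite $\Bd(E)\to X\to\Bd(E')$, where $X$ is indecomposable and not a band. We must show that it is zero on tops. If $X$ is projective, the first map lands in $\rad X$, because $x\Bd(E)x=0$. Otherwise, one of the two maps induces zero on Kronecker modules, by Subsection~\ref{facts}.
\end{proof}

So we have to classify the simple transitive birepresentations of $\mathcal Z$. Every $E\in\mathcal Z$ is $G$-graded by the generalized eigenspaces $E_\lambda$ of $t$. Let $u$ be the unipotent part of $t$, and put $u^s=\exp(s\log u)$ for $s\in\Bbbk$. Let $\mathcal U\subseteq\mathcal Z$ be the full subcategory on which $t=u$.

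Let $V\in\mathcal U$ have basis $e_1,e_2$, with $te_1=e_1$ and $te_2=e_1+e_2$. Define morphisms $v\colon\one\to V$, $w\colon V\to\one$ and $c\colon\one\to V\otimes V$ by
\[
v(1)=e_1,\qquad w(e_1)=0,\quad w(e_2)=1,\qquad c(1)=e_1\otimes e_2-e_2\otimes e_1 .
\]
Let $e\colon V\otimes V\to\one$ be the alternating form with $e(e_2\otimes e_1)=1$. Then \eqref{TL} holds, and
\begin{equation}\label{dot}
v\otimes\id-\id\otimes v=cw,\qquad(w\otimes\id)c=-v,\qquad wv=0 .
\end{equation}
Every object of $\mathcal Z$ is a summand of a sum of objects $V^{\otimes m}\otimes\Bbbk_\lambda$.

Let $\mathcal S$ be the category of finite-dimensional $G$-graded rational representations of $\mathrm{SL}_2$. Letting $t$ act in degree $\lambda$ as $\lambda\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ defines a monoidal functor $\mathcal S\to\mathcal Z$. It is essentially surjective by the Jordan normal form. The next lemma makes explicit a classical example of semisimplification, compare \cite{AK}.

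\begin{lemma}\label{JM}
Every morphism $E\to E'$ in $\mathcal Z$ between objects from $\mathcal S$ is a sum of morphisms $g\circ(v^{\otimes m}\otimes\id_E)$, with $m\geq0$ and $g$ in $\mathcal S$. The quotient of $\mathcal Z$ by the tensor ideal generated by $v$ is monoidally equivalent to $\mathcal S$.
\end{lemma}

\begin{proof}
Let $H$ be the $\mathrm{SL}_2$-module of degree-preserving linear maps $E\to E'$. Then $\Hom_{\mathcal Z}(E,E')$ is the span of the highest weight vectors of $H$. It is graded by the weight $m\geq0$, compatibly with composition and tensor products, and its weight zero part is $\Hom_{\mathcal S}(E,E')$. A highest weight vector of weight $m$ is the image of $e_1^{\otimes m}$ under an equivariant map $V^{\otimes m}\to H$. This proves the first claim. It also shows that $v$, which has weight one, generates exactly the part of positive weight.
\end{proof}

\subsection{The dichotomy}

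\begin{proposition}\label{dichotomy}
Let $\bM$ be a simple transitive birepresentation of $\mathcal Z$ with $\bM(v)\neq0$. Then $\cM\simeq\vect$, and $0\to Y\xrightarrow{v_Y}VY\xrightarrow{w_Y}Y\to0$ is split exact for all $Y\in\cM$.
\end{proposition}

\begin{proof}
The symmetry of $\mathcal Z$ identifies $X(v_Y)$ with $v_{XY}$. So the morphisms $v_Y$ generate a non-zero stable ideal, which must be all of $\cM$. Hence $v_Y$ is not radical for some indecomposable $Y$, and this $v_Y$ is a split monomorphism. The objects $Y$ for which $v_Y$ is a split monomorphism are closed under sums, summands and the action. By transitivity, they exhaust $\cM$.

Choose $r\colon VY\to Y$ with $rv_Y=\id$, and put $s=-V(r)c_Y$. The first relation in \eqref{dot} reads $v_{VY}-V(v_Y)=c_Yw_Y$. Compose it with $V(r)$, and use the naturality relation $V(r)v_{VY}=v_Yr$. This gives
\[
\id_{VY}=v_Yr+sw_Y .
\]
By the second relation and the naturality of $w$, we have $w_Ys=-rw_{VY}c_Y=rv_Y=\id$. Together with $wv=0$, this proves split exactness.

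Now let $Y$ be an additive generator, and put $A=\End(Y)$ and $J=\rad A$. In the decomposition $VY\cong Y\oplus Y$, the naturality of $v$ and $w$ gives
\[
Vf=\begin{pmatrix}f&\partial f\\0&f\end{pmatrix}\qquad\text{for }f\in A .
\]
Since $V$ is a functor, $\partial$ is a derivation of $A$. In particular, $J+\partial J$ is an ideal. For $f_1,\dots,f_m\in J$ we have
\[
\partial^m(f_1\cdots f_m)\equiv m!\,\partial f_1\cdots\partial f_m\pmod J .
\]
As the characteristic is zero, the ideal $(J+\partial J)/J$ of $A/J$ is nilpotent, and therefore zero. Thus $V$ preserves the radical of $\cM$. So do the equivalences $\Bbbk_\lambda$. Hence the radical is stable, and so it is zero.

Finally, for indecomposable $P$ we have $VP\cong P\oplus P$, and $\Bbbk_\lambda P\cong P$ by \eqref{fix}. By transitivity, the rank is one.
\end{proof}

\subsection{The first family}
Let $\psi\colon G\times G\to\Bbbk^\times$ be a normalized $2$-cocycle, and let $\chi\colon G\to(\Bbbk,+)$ be a homomorphism. Equip the forgetful functor $\mathcal Z\to\vect$ with the structure maps
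\begin{equation}\label{twist}
y\otimes y'\longmapsto\psi(\lambda,\mu)\,y\otimes u^{\chi(\lambda)}y',\qquad y\in E_\lambda,\quad y'\in E'_\mu .
\end{equation}
These maps are natural. They are associative because $\psi$ is a cocycle, $\chi$ is additive, and $u^s$ acts diagonally on tensor products. We obtain a monoidal functor $\Phi_{\psi,\chi}$, and hence a birepresentation on $\vect$.

\begin{proposition}\label{first}
The assignment $(\psi,\chi)\mapsto\Phi_{\psi,\chi}$ induces a bijection from $H^2(G,\Bbbk^\times)\times\Hom(G,\Bbbk)$ to the equivalence classes of simple transitive birepresentations of $\mathcal Z$ that do not annihilate $v$.
\end{proposition}

\begin{proof}
By Proposition~\ref{dichotomy}, we must classify the monoidal functors $\Phi\colon\mathcal Z\to\vect$ with $\Phi(v)\neq0$, up to monoidal isomorphism. The same proposition gives a basis $a,b$ of $\Phi(V)$ with $a=\Phi(v)(1)$ and $\Phi(w)(b)=1$. Evaluating the first relation in \eqref{dot} at $b$ yields $\Phi(c)(1)=a\otimes b-b\otimes a$. So the map $\theta\colon V\to\Phi(V)$ with $e_1\mapsto a$ and $e_2\mapsto b$ intertwines $v$ and $c$. It also intertwines $e$, since $c$ determines $e$ by \eqref{TL}.

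The $\mathrm{SL}_2$-maps between tensor powers of $V$ are generated by $c$ and $e$. By Lemma~\ref{JM}, all morphisms in $\mathcal U$ between these powers are generated by $c$, $e$ and $v$. Hence the maps $\theta^{\otimes m}$ extend to a monoidal isomorphism from the forgetful functor $\omega\colon\mathcal U\to\vect$ to $\Phi|_{\mathcal U}$. We identify these two functors. A monoidal automorphism of $\omega$ is determined by its value on $V$, which fixes $e_1$ and $c(1)$. So these automorphisms are exactly the $u^s$, for $s\in\Bbbk$.

Choose a basis vector $b_\lambda$ of each line $\Phi(\Bbbk_\lambda)$, with $b_1=1$. Write the structure maps of $\Phi$ as products. Then $b_\lambda b_\mu=\psi(\lambda,\mu)b_{\lambda\mu}$ for a normalized $2$-cocycle $\psi$. For $E\in\mathcal U$, the symmetry $\Bbbk_\lambda\otimes E\to E\otimes\Bbbk_\lambda$ sends $b_\lambda y$ to $\gamma_\lambda(y)b_\lambda$, for a natural automorphism $\gamma_\lambda$ of $\omega$. By the hexagon axioms, $\gamma_\lambda$ is monoidal and $\gamma_\lambda\gamma_\mu=\gamma_{\lambda\mu}$. So $\gamma_\lambda=u^{\chi(\lambda)}$ for a homomorphism $\chi$. Identify $E$ with $\Phi(E\otimes\Bbbk_\lambda)$ by $y\mapsto yb_\lambda$. The structure maps of $\Phi$ then become \eqref{twist}.

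Rescaling the $b_\lambda$ changes $\psi$ by an arbitrary normalized coboundary and leaves $\chi$ unchanged. Changing the identification of $\Phi|_{\mathcal U}$ with $\omega$ conjugates $\gamma_\lambda$ inside a commutative group. Thus $([\psi],\chi)$ is a complete invariant of $\Phi$.
\end{proof}

\subsection{The second family}
By Lemma~\ref{JM}, the birepresentations of $\mathcal Z$ that annihilate $v$ are those of $\mathcal S$. We use the universal property of $\operatorname{Rep}\mathrm{SL}_2$ from \cite[Theorem~2.1 and Remark~2.2]{EO}. It says that monoidal functors from $\operatorname{Rep}\mathrm{SL}_2$ to an idempotent split monoidal category correspond to objects of that category equipped with morphisms $c,e$ satisfying \eqref{TL}.

Let $(R,\Omega,c,e)$ be a band datum. Taking the component of degree $1$ is an equivalence from the category of finitely generated graded projective $R$-modules to $B$-proj. By \eqref{TL}, the bimodule $\Omega$ is finitely generated projective on either side. The functor $\Omega\otimes_R-$ commutes with degree shifts, as do $c$ and $e$. So $\mathcal S$ acts on this category, with $\Bbbk_\lambda$ acting by the shift and $V$ by $\Omega\otimes_R-$. On $B$-proj, the object $V$ acts by $\Omega_1\otimes_B-$.

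\begin{proposition}\label{second}
This construction is a bijection from the isomorphism classes of band data to the equivalence classes of non-zero finitary birepresentations of $\mathcal S$. The simple transitive ones correspond to the admissible data.
\end{proposition}

\begin{proof}
A birepresentation of $\mathcal S$ amounts to an action of $G$ on $\cM$, together with a monoidal functor from $\operatorname{Rep}\mathrm{SL}_2$ to the $G$-equivariant endofunctors of $\cM$. Suppose that $\cM$ is finitary, with basic additive generator $P$. For $Y\in\cM$, put
\[
\Gamma(Y)=\bigoplus_{\lambda\in G}\Hom(P,\Bbbk_\lambda Y),\qquad R=\Gamma(P),\qquad\Omega=\Gamma(VP).
\]
For $f\in R_\lambda$ and $y\in\Gamma(Y)$, set $f\cdot y=\Bbbk_\lambda(y)\circ f$. This makes $R$ a graded algebra and $\Gamma(Y)$ a graded $R$-module. By \eqref{fix}, every component of $R$ contains a unit. The functor $\Gamma$ is then an equivalence onto the finitely generated graded projective $R$-modules, and it turns the $G$-action into the degree shift.

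An endofunctor of this category that commutes coherently with shifts is given by tensoring with its value on $R$, which is a graded bimodule. Equivariant natural transformations correspond to degree-preserving bimodule maps. So the action of $(V,c,e)$ is given by a band datum $(R,\Omega,c,e)$, and this datum recovers $\bM$.

The generator $P$ is unique up to isomorphism. Hence equivalent birepresentations give isomorphic data. If we start from a datum and take $P=R$, we get the datum back. This proves the first claim.

The group $G$ fixes the isomorphism classes of projective and of simple $B$-modules. So transitivity is equivalent to (A2). For the same reason, some $F\overline B$ has a non-zero projective summand if and only if (A3) holds. Since $\mathcal S$ is rigid, Theorem~\ref{selfinj} completes the proof.
\end{proof}

Theorem~\ref{main}(iii) follows from Lemma~\ref{quotient} and Propositions~\ref{reduce}, \ref{first} and~\ref{second}.

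\subsection{Proof of Theorem~\ref{main}(iv)}\label{realize}
Self-injectivity follows from part (iii) and Proposition~\ref{reduce}. We prove the converse.

Call a bimodule \emph{self-dual} if it comes with maps $c,e$ satisfying the first two equalities in \eqref{TL}, and call $ec$ its \emph{loop value}. Loop values are additive in direct sums. The space $\Bbbk^2$ has loop value $2$ for a non-degenerate symmetric form, and $-2$ for a symplectic form. Let $O$ be the orthogonal sum of these two spaces, so that $O$ has loop value $0$. Tensoring any self-dual bimodule with $O$ over $\Bbbk$ gives one of loop value $0$.

Let $B\neq0$ be basic and self-injective. Then $B$ is a Frobenius algebra. Choose a Frobenius form $\tau$, and bases $(a_i)$ and $(b_i)$ with $\tau(b_ia_j)=\delta_{ij}$. Then $\sum_iya_i\otimes b_i=\sum_ia_i\otimes b_iy$ for all $y\in B$. The tensor square of $B\otimes_\Bbbk B$ over $B$ is $B\otimes_\Bbbk B\otimes_\Bbbk B$, and the bimodule maps
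\[
c(1)=\sum_ia_i\otimes1\otimes b_i,\qquad e(y\otimes y'\otimes y'')=\tau(y')\,yy''
\]
make $B\otimes_\Bbbk B$ self-dual. For $m\geq1$, put
\[
\Omega_1=\big((B\otimes_\Bbbk B)\otimes_\Bbbk O\big)^{\oplus m}\oplus(B\otimes_\Bbbk V),\qquad R=B\otimes_\Bbbk\Bbbk[G],\qquad\Omega=\Omega_1\otimes_\Bbbk\Bbbk[G].
\]
The loop value of $\Omega_1$ is $-2$, so this is a band datum. For every module $Y\neq0$, the module $\Omega_1\otimes_BY$ has $B$ as a summand. Hence the datum is admissible. Different values of $m$ give different values of $\dim\Omega_1$, and so inequivalent birepresentations. By \eqref{crossed}, the underlying algebra of the corresponding birepresentation of $\sD_n$ is
\[
\bigoplus_{\zeta\in\mu_n}R_\zeta=B\otimes_\Bbbk\Bbbk[\mu_n]\cong B^{\times n}.
\]
This completes the proof of Theorem~\ref{main}. \qed

\subsection{The semisimple members}
For semisimple $B$, the band data become an equivariant version of the graphs with bilinear forms in \cite[Theorem~2.5]{EO}.

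\begin{corollary}\label{graphs}
The semisimple members of the family in Theorem~\ref{main}(iii)(b) are classified by the following data:
\begin{itemize}
\item a class $[\psi]\in H^2(G,\Bbbk^\times)$ and a non-empty finite set $I$;
\item finite-dimensional representations $V_{ij}$ of $G$, for $i,j\in I$, such that the graph with edges $\{(i,j)\mid V_{ij}\neq0\}$ is connected;
\item non-degenerate $G$-invariant pairings $V_{ij}\otimes V_{ji}\to\Bbbk$, whose matrices $E_{ij}$ satisfy $\sum_j\operatorname{tr}\big(E_{ij}(E_{ji}^{\mathsf T})^{-1}\big)=-2$ for every $i$.
\end{itemize}
These data are taken up to isomorphism, relabelling of $I$, and the twists $V_{ij}\mapsto V_{ij}\otimes\xi_i\xi_j^{-1}$ by characters $\xi_i$ of $G$. The rank is $n|I|$.
\end{corollary}

\begin{proof}
Let $B=\Bbbk^I$. Conditions (A1) and (A3) then hold automatically. Conjugation by homogeneous units gives an action of $G$ on $I$, which is trivial. So $R$ is a product of twisted group algebras $\Bbbk^{\psi_i}[G]$.

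Let $V_{ij}$ be the $(i,j)$-component of $\Omega_1$. Conjugation makes it a projective representation of $G$ with cocycle $\psi_i/\psi_j$. If $V_{ij}\neq0$, taking determinants shows that the class of this cocycle is torsion. The group $H^2(G,\Bbbk^\times)$ is isomorphic to the group of alternating bicharacters of $G$, and it is torsion-free because $G$ is divisible. So $[\psi_i]=[\psi_j]$.

Condition (A2) is the connectedness of the graph. We may therefore take all $\psi_i$ equal to a single $\psi$, and the $V_{ij}$ become ordinary representations. The map $e$ is a family of invariant pairings. It determines $c$, and \eqref{TL} becomes non-degeneracy together with the trace condition. Finally, the graded automorphisms of $R$ are generated by the permutations of $I$ and by the rescalings of its factors by characters $\xi_i$.
\end{proof}

\begin{corollary}
The classification of semisimple simple transitive birepresentations of $\sD_n$ of rank $n$ contains the classification of pairs of commuting nilpotent matrices up to simultaneous conjugation. In particular, it is wild.
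\end{corollary}

\begin{proof}
The numbers $2$ and $3$ are multiplicatively independent, and $\mathbb Q^2$ is divisible. So there is a homomorphism $(h_1,h_2)\colon G\to\mathbb Q^2$ with $2\mapsto(1,0)$ and $3\mapsto(0,1)$. Given commuting nilpotent operators $A_1,A_2$ on a space $Z$, let $\lambda\in G$ act on $Z$ as $\lambda\exp\big(h_1(\lambda)A_1+h_2(\lambda)A_2\big)$.

Give $Z\oplus Z^*$ its canonical symmetric form. In Corollary~\ref{graphs}, take $\psi=1$, $|I|=1$ and
\[
V_{11}=\big((Z\oplus Z^*)\otimes O\big)\oplus V,
\]
with $O$ as in Subsection~\ref{realize}, and with $G$ acting trivially on $O$ and $V$. The loop value is $-2$, and there are no non-trivial twists. The generalized $2$-eigenspace of the element $2\in G$ is $Z^{\oplus4}$. By the Krull--Schmidt theorem, two such data are isomorphic exactly when the pairs $(A_1,A_2)$ are conjugate. The latter problem is wild by \cite{GP}.
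\end{proof}

\end{document}
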